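\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbW}{\mathbb W}
\newcommand{\bbd}{\mathbf d}
\newcommand{\bbh}{\mathbf h}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\tN}{\tilde N}
\newcommand{\bK}{\bar K}
\newcommand{\1}{\mathbf 1}
\newcommand{\Ex}{\operatorname{Exp}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Malliavin matrix of Poisson driven SDE's\\ by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouleau and Denis proved that the solution of a Poisson driven SDE with
$\mathcal C^1$ Lipschitz coefficients belongs to the Dirichlet space built on the
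jump sizes, and they computed its carr\'e du champ matrix. We give a simpler
proof, under weaker hypotheses. An added particle acts on the solution only by
displacing it at one instant, so a single use of the chain rule yields both
assertions. No gradient on the Poisson space is introduced and no stochastic
integral is estimated in the Dirichlet norm. The form of the lent particle
formula that we need is proved along the way.
\end{abstract}

\section{Introduction}

Since the work of Bismut \cite{bismut} and of Bichteler, Gravereaux and Jacod
\cite{BGJ}, densities for equations with jumps have been obtained by
differentiating with respect to the jump sizes and expressing the Malliavin matrix
through the derivative $K$ of the flow. Dirichlet forms allow this with
coefficients that are only $\mathcal C^1$ and Lipschitz. Coquio \cite{coquio}
treated a Euclidean space of jumps, and Bouleau and Denis \cite{BD} a general one,
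carrying a local Dirichlet form with carr\'e du champ $\gamma$. For an equation
with jump coefficient $c$, their main result (\cite{BD}, Proposition~7 and
Theorem~9) says that $X_t$ lies in the Dirichlet space $\bbD$ over the Poisson
measure $N$, and that
\[
\Gamma[X_t]=K_t\Big(\int_0^t\!\!\int K_s^{-1}\,\gamma[c(s,X_{s-},\cdot)](u)\,
(K_s^{-1})^*\,N(ds,du)\Big)K_t^* .
\]

Their proof has two halves. The first establishes that $X_t\in\bbD$. It uses a
gradient on a marked Poisson space, Sobolev spaces of predictable processes, a rule
for differentiating stochastic integrals, and a Picard scheme bounded in the
Dirichlet norm. The second computes $\Gamma[X_t]$ by the lent particle formula of
\cite{B08,BD09}, that is, by adding a particle, differentiating in its size and
removing it. The survey \cite{BDsurvey} follows the same plan; see also the
monograph \cite{BDbook}.

The purpose of this note is to do without the first half. If the effect of an added
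particle is a function of finite energy of its size, then the functional is
automatically in $\bbD$. For an SDE this effect is the coefficient $c$ composed
with the flow, and the chain rule applies to it.

The mechanism is already visible on the scalar equation
\[
X_t=x+\int_0^t g(X_s)\,ds+\int_0^t\!\!\int h(u)\,\tN(ds,du),
\]
where $g$ is $\mathcal C^1$ and Lipschitz and $h$ is in the domain $\bbd$ of
$\gamma$.
\begin{enumerate}
\item A particle $(\alpha,u)$ with $\alpha\le t$ displaces the state at time
$\alpha$ by $h(u)$. So it changes $X_t$ by $\psi(h(u))$, where $\psi(y)$ is the
effect at time $t$ of a displacement $y$ at time $\alpha$.
\item For each path of the noise, $\psi$ is $\mathcal C^1$ and $\psi(0)=0$. Its
derivative is $\exp\int_\alpha^t g'$, taken along the displaced path, and is bounded
by a constant. Hence $\psi\circ h$ is bounded in $\bbd$, and by
Proposition~\ref{crit} below this is enough to have $X_t\in\bbD$.
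\item Removing the particle from $\psi'(h)^2\gamma[h]$ gives
\[
\Gamma[X_t]=\int_0^t\!\!\int e^{2\int_\alpha^t g'(X_s)ds}\,\gamma[h](u)\,
N(d\alpha,du).
\]
\end{enumerate}
For the general equation we do not look for a flow that is differentiable path by
path. We regard $\psi$ as a map between two $L^2$ spaces, where its
differentiability follows from Gronwall's lemma, and we apply the chain rule to
that map.

The device of adding and removing a particle, and the expression it produces, are
due to Bouleau and Denis. Our contribution is to make this computation, carried out
with an $L^2$-valued flow, prove the whole theorem. The auxiliary statements are
classical or close to known ones; each is credited where it appears, and proved.

Sections 2.1 and 2.2 set up the Dirichlet structures and give the criterion for
$\bbD$. The equation is described in Section 2.3. Section 2.4 contains the chain
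rule and Section 2.5 the stochastic calculus, in which no Dirichlet form appears.
The theorem is proved in Section 2.6. Section 3 draws the consequence for
densities, and Section 4 compares the proofs.

\section{Notations, hypotheses and main result.}

\subsection{The bottom and upper structures.}

The setting is that of \cite{BD}. The \emph{bottom structure}
$(\Xi,\mathcal X,\nu,\bbd,\gamma)$ is a local Dirichlet structure with carr\'e du
champ in the sense of \cite{BH}, the measure $\nu$ being $\sigma$-finite and
diffuse. The domain $\bbd$, with the norm given by
$\|f\|_\bbd^2=\int(f^2+\frac12\gamma[f])\,d\nu$, is a separable Hilbert space. It
comes with a gradient $f\mapsto f^\flat\in L^2(\nu\times\rho)$, where $\rho(dr)$ is
an auxiliary probability measure. This map is linear,
$\int f^\flat g^\flat d\rho=\gamma[f,g]$, and
\begin{equation}\label{chain}
\varphi(f)\in\bbd,\qquad \varphi(f)^\flat=\sum_i\partial_i\varphi(f)\,f_i^\flat
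\end{equation}
whenever $f=(f_1,\dots,f_p)\in\bbd^p$ and $\varphi$ is $\mathcal C^1$, Lipschitz
and null at $0$. For a vector $f$, $\gamma[f]$ denotes the matrix
$(\gamma[f_i,f_j])$. Since $\bbd$ is separable, a $\bbd$-valued map is measurable as
soon as it is measurable into $L^2(\nu)$. We use jointly measurable versions
throughout.

Let $S=\R_+\times\Xi$, with generic point $z=(\alpha,u)$ and measure
$\mu=d\alpha\times\nu$. Treating $\alpha$ as a parameter gives a Dirichlet form on
$L^2(\mu)$ with domain $\bbh=L^2(\R_+;\bbd)$, for which we keep the symbols $\gamma$
and $\flat$. Its semigroup $p_\tau$ is sub-Markovian and contracts $L^1(\mu)$ and
$L^2(\mu)$. Its generator $a$ satisfies
$\langle k,(1-a)h\rangle_{L^2(\mu)}=\langle k,h\rangle_\bbh$ for $k\in\bbh$ and
$h\in\mathcal D(a)$.

Let $N$ be the canonical Poisson measure of intensity $\mu$ on the configuration
space $(\Omega_1,\bbP_1)$, and $\tN=N-\mu$. A second probability space
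$(\Omega_2,\bbP_2)$ carries the remaining noise, and $(\Omega,\bbP)$ is the
product. The \emph{upper structure} $(\bbD,\Gamma)$ is the local Dirichlet structure
on $L^2(\bbP)$ generated by the variables $\tN(h)$, $h\in\bbh$, and
$B\in L^2(\bbP_2)$, with the rules
\begin{equation}\label{upper}
\Gamma[\tN(h)]=N(\gamma[h]),\qquad \Gamma[B]=0
\end{equation}
(for its construction see \cite{BD09,BDbook}). We use only this definition: the
rules (\ref{upper}), the functional calculus of class $\mathcal C^1\cap Lip$, and
the completeness of $\bbD$ for
$\|F\|_\bbD^2=\E[F^2+\frac12\Gamma[F]]$.

For $w=(w_1,w_2)$ put $w^z=(w_1+\delta_z,w_2)$, $F^z(w)=F(w^z)$ and $D_zF=F^z-F$.
We need three standard facts on Poisson measures (\cite{LP}; see \cite{last},
formula (1.7), Lemma 2.3 and Theorem 2.1).
\begin{itemize}
\item[(P1)] Mecke's formula: for measurable $\Theta\ge0$,
\[
\E\int\Theta(w,z)\,N(dz)=\E\int\Theta(w^z,z)\,\mu(dz).
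\]
In particular, an almost sure property of $w$ is, for $\mu$-almost every $z$, an
almost sure property of $w^z$.
\item[(P2)] The variables $e^{-N(g)}$, with $g\ge0$ bounded and integrable, are
total in $L^2(\bbP_1)$.
\item[(P3)] The Fock space isometry: for $F,G\in L^2(\bbP_1)$,
\[
\E[FG]=\sum_{q\ge0}\frac1{q!}\langle\E D^qF,\E D^qG\rangle_{L^2(\mu^q)},
\]
where $D^qF$ is the symmetric function $D_{z_1}\cdots D_{z_q}F$.
\end{itemize}

\subsection{A criterion for the domain, and the carr\'e du champ.}

Formula (\ref{lent}) below is a weak form of the lent particle formula
\cite{BD09}. There $F\in\bbD$ is assumed, whereas here it is a conclusion. The
statement reflects the known description of the upper generator as a second
quantization \cite{AKR,KSR,B10}, and the proof adapts the classical argument that a
dense subspace invariant under a semigroup is a core.

\begin{Pro}\label{crit}
Let $\bbW$ be the space of $F\in L^2(\bbP)$ such that $DF\in L^2(\bbP;\bbh)$. Then
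$\bbW\subset\bbD$, and for $F\in\bbW$ and every bounded random variable $G$,
\begin{equation}\label{lent}
\E\big[G\,\Gamma[F]\big]=\E\int_S G^z\,\gamma[DF](z)\,\mu(dz).
\end{equation}
\end{Pro}

\begin{proof}
Put $\|F\|_\bbW^2=\E[F^2]+\E\|DF\|_\bbh^2$. By (P1), almost sure convergence of
$F_\ell$ implies almost everywhere convergence of $DF_\ell$, so $\bbW$ is a Hilbert
space. Let $\bbW_0$ be the linear span of the variables $Be^{-N(g)}$, with
$B\in L^\infty(\bbP_2)$ and $0\le g\in\bbh\cap L^1(\mu)$. If $F_i=B_ie^{-N(g_i)}$,
$i=1,2$, are two of them, then $DF_i=F_i\,(e^{-g_i}-1)$. By the functional calculus
$F_i\in\bbW\cap\bbD$ and
\[
\Gamma[F_1,F_2]=F_1F_2\,N(\gamma[g_1,g_2]),\qquad
\gamma[DF_1,DF_2](z)=(F_1F_2)^z\,\gamma[g_1,g_2](z).
\]
So on $\bbW_0$, (\ref{lent}) is Mecke's formula, and $G=1$ gives
$\|F\|_\bbD\le\|F\|_\bbW$. Since $\bbD$ is complete, the inclusion and the formula
extend to the closure of $\bbW_0$. It remains to show that an element $F$ of $\bbW$
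orthogonal to $\bbW_0$ is zero.

Fix $B\in L^\infty(\bbP_2)$. For $h=e^{-g}-1$, with $g$ as in (P2), put
$\Ex(h)=e^{-N(g)-\mu(h)}$. This variable has mean $1$ and
$D_z\Ex(h)=h(z)\Ex(h)$. So (P3), applied to $\int BF\,d\bbP_2$, gives
\[
\Phi(h):=\E[BF\Ex(h)]=\sum_q\frac1{q!}\langle f_q,h^{\otimes q}\rangle,
\qquad f_q=\E[B\,D^qF],\quad \sum_q\frac{\|f_q\|^2}{q!}<\infty .
\]
The series defines a $\mathcal C^1$ function on $L^2(\mu)$, bounded on balls. Its
gradient at $h$ is
$z\mapsto\sum_q\frac1{q!}\langle f_{q+1}(z,\cdot),h^{\otimes q}\rangle$, which
equals $\E[B\Ex(h)D_zF]$ by the same identity applied to $D_zF$.

Now let $h_\tau=e^{-\tau}p_\tau h$. For $\tau>0$ we have
$h_\tau\in\mathcal D(a)\cap L^1(\mu)$ and $-e^{-\tau}\le h_\tau\le0$. Hence
$-\log(1+h_\tau)$ is a bounded non-negative element of $\bbh\cap L^1(\mu)$, and
$F_\tau=B\Ex(h_\tau)$ belongs to $\bbW_0$, with $DF_\tau=F_\tau h_\tau$. By
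orthogonality,
\[
\frac{d}{d\tau}\Phi(h_\tau)
=\E\big[F_\tau\langle DF,(a-1)h_\tau\rangle_{L^2(\mu)}\big]
=-\E\langle DF,DF_\tau\rangle_\bbh=\E[FF_\tau]=\Phi(h_\tau).
\]
Thus $\Phi(h_\tau)=e^\tau\Phi(h)$. The left side stays bounded as $\tau\to\infty$,
so $\Phi(h)=0$. As $B$ and $g$ are arbitrary, (P2) gives $F=0$.
\end{proof}

\subsection{The equation and its hypotheses.}

Let $Z$ be an $\R^n$-valued semimartingale on $\Omega_2$. We equip $\Omega$ with
the product of its filtration and that of $N$, and write $(\cF_t)$ for the usual
augmentation. Predictable processes are always chosen predictable for the product
filtration itself, which is possible up to indistinguishability. The letter $C$
denotes a finite constant that may change from line to line. As in \cite{BD}, we
assume that $\E(\int_0^t H_s\,dZ_s)^2\le C\,\E\int_0^t|H_s|^2ds$ for every square
integrable predictable $H$.

On a fixed interval $[0,T]$ we consider the equation in $\R^d$
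\begin{equation}\label{eq}
X_t=x+\int_0^t\!\!\int_\Xi c(s,X_{s-},u)\,\tN(ds,du)+\int_0^t\sigma(s,X_{s-})\,dZ_s .
\end{equation}

\noindent\underline{Assumption (R$'$)}. The coefficients are measurable, and
$\mathcal C^1$ in $x$. Moreover:
\begin{enumerate}
\item $|c(t,0,u)|$ and $|\partial_xc(t,x,u)|$ are at most $\eta(u)$ for some
$\eta\in L^2(\nu)$, $\partial_x\sigma$ is bounded, and
$\sigma(\cdot,0)\in L^2([0,T])$.
\item $c(t,x,\cdot)\in\bbd^d$ and $\|c(t,x,\cdot)\|_\bbd\le C(1+|x|)$.
\item The matrices $I+\partial_xc(t,x,u)$ are invertible, and almost surely so are
all the matrices $I+\sum_j\partial_x\sigma_{\cdot j}(t,X_{t-})\Delta Z^j_t$.
\end{enumerate}

\noindent{\it Remark} 1. Assumption (R) of \cite{BD} implies (R$'$). The condition
on $\sigma(\cdot,0)$ is tacit there, and is used in its Lemma~5. Otherwise only
item~2 needs a word. Assumption (R) requires $\gamma[c]\le\eta$ and
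$|(I+\partial_xc)^{-1}|\le\eta$. The latter bound gives $1\le\eta(1+\eta)$, so
$\eta\ge\frac12$ and $\gamma[c]\le2\eta^2\in L^1(\nu)$. This also shows that (R),
read literally, forces $\nu$ to be finite, although the applications in \cite{BD}
concern infinite measures. We assume neither the finiteness of $\nu$ nor any bound
on the inverses.\medskip

It is convenient to merge the two noises. Let $V=\Xi\sqcup\{1,\dots,n\}$, and let
$m$ be $\nu$ on $\Xi$ and the counting measure on the rest. Put $M=\tN$ and $b=c$ on
$\Xi$, and $M(ds,\{j\})=dZ^j_s$, $b(s,x,j)=\sigma_{\cdot j}(s,x)$. Extending $\eta$
by a constant, we have $|\partial_xb|\le\eta\in L^2(m)$. Equation (\ref{eq}) and the
equation defining the matrix $K$ read
\begin{equation}\label{XK}
X_t=x+\int_0^t b(X_-)\,dM,\qquad K_t=I+\int_0^t\partial_xb(X_-)K_-\,dM,
\end{equation}
where the variables $(s,v)$ are left out. For predictable $H$,
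\begin{equation}\label{iso}
\E\Big|\int_0^tH\,dM\Big|^2\le C\,\E\,Q_t(H),\qquad
Q_t(H)=\int_0^t\!\!\int_V|H(s,v)|^2\,m(dv)\,ds .
\end{equation}
Stopping when $Q(H)$ reaches a level $\delta$ gives
\begin{equation}\label{proba}
\bbP\Big(\Big|\int_0^tH\,dM\Big|>\epsilon\Big)\le
C\delta/\epsilon^{2}+\bbP\big(Q_T(H)\ge\delta\big).
\end{equation}
We take for granted the usual consequence of (\ref{iso}) for Lipschitz equations
(cf.\ \cite{GS,protter}). From a square integrable $\cF_\alpha$-measurable value at
time $\alpha$, equation (\ref{eq}) has a unique c\`adl\`ag adapted solution, and its
second moments are bounded on $[\alpha,T]$. The same holds for $dY=AY_-\,dM$ when
$A$ is predictable and $|A|\le\eta$.

\subsection{Hilbert-valued functions.}

For a Hilbert space $\cH$, let $\bbd(\cH)$ be the Hilbert tensor product of $\bbd$
and $\cH$, as in \cite{BDiter}. It consists of the functions
$k=\sum_ik_i\mathsf e_i$ of $L^2(\nu;\cH)$, with $(\mathsf e_i)$ orthonormal and
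$\sum_i\|k_i\|_\bbd^2<\infty$. Putting $k^\flat=\sum_ik_i^\flat\mathsf e_i$, the
squared norm of $k$ is $\|k\|_{L^2}^2+\frac12\|k^\flat\|_{L^2}^2$. When
$\cH=L^2(\Omega,\cF,\bbP;\R^d)$ for some $\sigma$-field $\cF$, we have
$\bbd(\cH)=L^2(\Omega,\cF,\bbP;\bbd^d)$, and $\flat$ acts on $u$ for fixed $w$.
The chain rule extends in the standard way.

\begin{Le}\label{hilb}
Let $\Psi:\cH\to\cH'$ be an $L$-Lipschitz map between Hilbert spaces, with
$\Psi(0)=0$. Assume that it has everywhere a linear Gateaux derivative
$\Psi'(\xi)$, and that $\xi\mapsto\Psi'(\xi)\zeta$ is continuous for each $\zeta$.
If $k\in\bbd(\cH)$, then $\Psi(k)\in\bbd(\cH')$, its norm is at most $L\|k\|$, and
\[
\Psi(k)^\flat(u,r)=\Psi'(k(u))\,k^\flat(u,r).
\]
\end{Le}

\begin{proof}
We may assume both spaces separable. If $k$ is a finite sum, apply (\ref{chain}) to
each coordinate of $y\mapsto\Psi(\sum_iy_i\mathsf e_i)$ in an orthonormal basis of
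$\cH'$, and add the squares, using $\|\Psi'\|\le L$. In general let $k_{(\ell)}$ be
the partial sums of $k$. Then $\Psi(k_{(\ell)})\to\Psi(k)$ in $L^2(\nu;\cH')$, and
\[
\|\Psi'(k_{(\ell)})k_{(\ell)}^\flat-\Psi'(k)k^\flat\|_{\cH'}\le
L\|k_{(\ell)}^\flat-k^\flat\|_\cH
+\|(\Psi'(k_{(\ell)})-\Psi'(k))k^\flat\|_{\cH'} .
\]
The right side tends to $0$ in $L^2(\nu\times\rho)$ by dominated convergence. The
completeness of $\bbd(\cH')$ concludes the proof.
\end{proof}

\subsection{Three facts of stochastic calculus.}

The first is the familiar rule for adding a particle to a stochastic integral
(cf.\ \cite{NV}).

\begin{Le}\label{add}
Let $H$ be predictable with $\E\,Q_T(H)<\infty$. For $\mu$-almost every
$z=(\alpha,u)$, almost surely, for all $t\le T$,
\[
\Big(\int_0^tH\,dM\Big)^z=\int_0^tH^z\,dM+\1_{\{\alpha\le t\}}H(\alpha,u).
\]
\end{Le}

\begin{proof}
Call elementary a finite sum of terms $F\1_{]s,s']}\1_U$, with $F$ bounded and
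measurable at time $s$, and $m(U)<\infty$. For such $H$ the identity is immediate,
and $H^z$ is predictable and equal to $H$ on $]0,\alpha]$. These last two
properties extend to every predictable $H$ by the monotone class theorem.

Fix $t$, and choose elementary $H_\ell$ with $\sum_\ell\E\,Q_T(H_\ell-H)<\infty$.
Then $H_\ell(\alpha,u)\to H(\alpha,u)$ almost everywhere on
$\Omega\times[0,T]\times\Xi$. Moreover, almost surely, $Q_T(H_\ell-H)\to0$ and
$\int_0^tH_\ell\,dM\to\int_0^tH\,dM$. By (P1) these two limits also hold almost
surely at $w^z$, for almost every $z$. Then (\ref{proba}) gives
$\int_0^tH_\ell^z\,dM\to\int_0^tH^z\,dM$ in probability, and the identity passes to
the limit. Finally let $t$ run over $T$ and the rationals, and use right continuity.
\end{proof}

The second is the differentiability in mean square with respect to the initial
value (cf.\ \cite{GS}). Fix $\alpha\le t\le T$ and let
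$\cH_\alpha=L^2(\Omega,\cF_\alpha,\bbP;\R^d)$. For $\xi\in\cH_\alpha$, let $X(\xi)$
be the solution of $dX=b(X_-)\,dM$ on $[\alpha,T]$ that starts from $X_\alpha+\xi$,
and put
\[
\Psi_\alpha(\xi)=X_t(\xi)-X_t\in L^2(\bbP;\R^d).
\]

\begin{Le}\label{flow}
The map $\Psi_\alpha$ satisfies the hypotheses of Lemma~\ref{hilb}, with $L$
independent of $\alpha$ and $t$. Its derivative is $\Psi_\alpha'(\xi)\zeta=Y_t$,
where
\begin{equation}\label{lin}
Y_s=\zeta+\int_\alpha^s\partial_xb(X_-(\xi))\,Y_-\,dM .
\end{equation}
\end{Le}

\begin{proof}
For $\xi,\xi'\in\cH_\alpha$ put
$A=\int_0^1\partial_xb\big(\theta X_-(\xi)+(1-\theta)X_-(\xi')\big)\,d\theta$, so
that $|A|\le\eta$. Let $J_s(\xi,\xi')\zeta$ be the solution of
$Y_s=\zeta+\int_\alpha^sAY_-\,dM$. By (\ref{iso}) and Gronwall's lemma, the linear
operators $J_s(\xi,\xi')$ are bounded in $L^2$ by a constant $L$. By uniqueness,
\[
X_s(\xi')-X_s(\xi)=J_s(\xi,\xi')(\xi'-\xi).
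\]
Thus $\Psi_\alpha$ is $L$-Lipschitz, $\Psi_\alpha(0)=0$, and
$\Psi_\alpha(\xi+\epsilon\zeta)-\Psi_\alpha(\xi)
=\epsilon J_t(\xi,\xi+\epsilon\zeta)\zeta$. So it suffices to show that
$J_t(\xi,\xi')\zeta$ is continuous in $(\xi,\xi')$.

Let $(\xi_\ell,\xi'_\ell)\to(\xi,\xi')$. The corresponding solutions converge in
$L^2(\bbP\times ds)$. After passing to a subsequence, the corresponding coefficients
$A_\ell$ therefore converge to $A$ almost everywhere. With $Y=J(\xi,\xi')\zeta$,
(\ref{iso}) and Gronwall's lemma give
\[
\E|J_t(\xi_\ell,\xi_\ell')\zeta-Y_t|^2\le
C\,\E\int_\alpha^T\!\!\int_V|(A_\ell-A)Y_{s-}|^2\,dm\,ds ,
\]
which tends to $0$ by dominated convergence.
\end{proof}

The third is a well-known consequence of the stochastic Liouville formula.

\begin{Le}\label{inv}
Almost surely, $K_t$ is invertible for all $t\le T$.
\end{Le}

\begin{proof}
We have $dK=d\Sigma\,K_-$, with $\Sigma_t=\int_0^t\partial_xb(X_-)\,dM$. Almost
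surely the atoms of $N$ occur at distinct times, none of which is a jump time of the
independent process $Z$. So $I+\Delta\Sigma$ is invertible by (R$'$.3). The
determinant being multiplicative, It\^o's formula gives
$d(\det K)=\det K_-\,d\Lambda$, where
\[
\Lambda_t=\tr\Sigma_t+\frac12\sum_{i,j}\big(\langle\Sigma^c_{ii},\Sigma^c_{jj}\rangle_t
-\langle\Sigma^c_{ij},\Sigma^c_{ji}\rangle_t\big)
+\sum_{s\le t}\big(\det(I+\Delta\Sigma_s)-1-\tr\Delta\Sigma_s\big).
\]
Since $1+\Delta\Lambda=\det(I+\Delta\Sigma)\ne0$, the Dol\'eans-Dade exponential
$\det K$ never vanishes.
\end{proof}

\subsection{Getting the Malliavin matrix from the chain rule.}

We write $\bK_t=K_t^{-1}$, and $*$ for transposition.

\begin{Th}[Bouleau--Denis]\label{main}
Assume {\rm(R$'$)}. For every $t\in[0,T]$ we have $X_t\in\bbD^d$, with a norm
bounded in $t$, and almost surely
\[
\Gamma[X_t]=K_t\Big(\int_0^t\!\!\int_\Xi\bK_s\,\gamma[c(s,X_{s-},\cdot)](u)\,
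\bK_s^*\,N(ds,du)\Big)K_t^* .
\]
\end{Th}

\begin{proof}
Fix $t$, and put $k_\alpha(u)=c(\alpha,X_{\alpha-},u)$. By (R$'$.1) and (R$'$.2),
$k_\alpha(u)\in\cH_\alpha$ and $k_\alpha\in\bbd(\cH_\alpha)$, with a norm bounded in
$\alpha$.

\emph{1. Adding the particle.} Apply Lemma~\ref{add} to the two equations
(\ref{XK}). For almost every $z=(\alpha,u)$ with $\alpha\le T$, the process $X^z$
equals $X$ before $\alpha$, and $X_\alpha^z=X_\alpha+k_\alpha(u)$. After $\alpha$,
the pair $(X^z,K^z)$ obeys the same differential equations as $(X,K)$. By
uniqueness, $X^z=X(k_\alpha(u))$ on $[\alpha,T]$. Moreover $K_\alpha^z$ is
invertible by Lemma~\ref{inv} and (P1), and for any $\zeta\in\cH_\alpha$ the process
$s\mapsto K_s^z\bK_\alpha^z\zeta$ solves (\ref{lin}) with $\xi=k_\alpha(u)$. Hence
$D_zX_t=0$ for $\alpha>t$, while for $\alpha\le t$
\begin{equation}\label{key}
D_zX_t=\Psi_\alpha(k_\alpha(u)),\qquad
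\Psi_\alpha'(k_\alpha(u))\,\zeta=K_t^z\bK_\alpha^z\,\zeta .
\end{equation}

\emph{2. The chain rule.} By (\ref{key}) and Lemmas \ref{hilb} and \ref{flow}, for
almost every $\alpha\le t$ the function $u\mapsto D_{(\alpha,u)}X_t$ belongs to
$L^2(\bbP;\bbd^d)$. Its norm is at most $L\|k_\alpha\|$ and its gradient is
$K_t^z\bK_\alpha^z\,k_\alpha^\flat(u,r)$. Integrating in $\alpha$, we see that the
components of $X_t$ are bounded in $\bbW$, hence in $\bbD$ by
Proposition~\ref{crit}. Since $X^z_{\alpha-}=X_{\alpha-}$, we also obtain
$\gamma[DX_t](z)=\Theta(w^z,z)$ for $\bbP\times\mu$-almost every $(w,z)$, where
\[
\Theta(w,z)=\1_{\{\alpha\le t\}}\,K_t\bK_\alpha\,
\gamma[c(\alpha,X_{\alpha-},\cdot)](u)\,\bK_\alpha^*K_t^* .
\]

\emph{3. Removing the particle.} Let $\lambda\in\R^d$ and let $G\ge0$ be bounded.
By (\ref{lent}) applied to $\lambda^*X_t$, and then by (P1),
\[
\E\big[G\,\lambda^*\Gamma[X_t]\lambda\big]
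=\E\int_S G(w^z)\,\lambda^*\Theta(w^z,z)\lambda\;\mu(dz)
=\E\Big[G\int_S\lambda^*\Theta\lambda\;dN\Big].
\]
As $G$ and $\lambda$ are arbitrary and the matrices are symmetric,
$\Gamma[X_t]=\int\Theta\,dN$.
\end{proof}

\noindent{\it Remark} 2. The proof that $X_t\in\bbD^d$ uses only the first identity
in (\ref{key}), so it does not require (R$'$.3).

\section{Application to densities.}

The energy image density property says that, for $F\in\bbD^d$, the image by $F$ of
the measure $\det\Gamma[F]\cdot\bbP$ is absolutely continuous. In \cite{BD} it is
ensured by additional hypotheses (H1)--(H3) on the bottom structure, which played no
role above. Eriksson-Bique and Murugan \cite{EM} have since proved the conjecture
of Bouleau and Hirsch that it holds for every local Dirichlet structure with
carr\'e du champ. So under (R$'$), $X_t$ has a density on $\R^d$ as soon as the
integral with respect to $N$ in Theorem~\ref{main} is almost surely an invertible
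matrix.

\section{Comments.}

The following parts of the proof in \cite{BD} are no longer needed:
\begin{itemize}
\item the marked Poisson measure and the gradient on the upper space (Section 2.2);
\item the spaces of $\bbD$-valued processes and their approximation (Lemma 5);
\item the differentiation of stochastic integrals in $\bbD$ (Proposition 6);
\item the Picard scheme in the Dirichlet norm, with its weak compactness step
(Proposition 7);
\item the equation for $\bK$ (Proposition 8), for which Lemma~\ref{inv} is a
substitute.
\end{itemize}
The new steps are Lemmas \ref{hilb} and \ref{flow}. Proposition~\ref{crit} takes the
place of the lent particle theorem, which \cite{BD} imports from \cite{BD09}, and
Lemma~\ref{add} is used there without proof.

One could also shorten the earlier proof at the other end, by solving the linear
equation for the gradient of $X$ by variation of constants, in the spirit of
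\cite{BGJ}. That route adds no particle, but it keeps every item of the list,
because it must still carry an unbounded operator through the stochastic integrals
and through the approximation of the solution. In the present proof the equation is
only subjected to the substitution $w\mapsto w^z$ and to ordinary $L^2$ estimates,
and the Dirichlet form meets it once, in the composition
$\Psi_\alpha\circ k_\alpha$.

\end{document}
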